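\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Mixed Multiplicities and Chern Numbers]{Mixed Multiplicities of Pairs of Modules, Collections of 1-forms and Chern Numbers}
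\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local Chern obstruction of a collection of holomorphic 1-forms is a single mixed multiplicity of its augmented Jacobian modules, with no genericity hypothesis. The formula extends to non-isolated special points, to other bundles, and to all Schubert conditions.
\end{abstract}

\maketitle

\section{Introduction}

A Chern number of a compact complex manifold can be found by counting the points at which several sets of 1-forms become dependent together. On a singular space the singular points contribute to this count, and one would like to read their contributions from the equations of the space and the coefficients of the forms.

Ebeling and Gusein-Zade \cite{EG} defined the contribution in question, the local Chern obstruction $\Ch_{X,0}\omega$. Here $(X,0)\subset(\C^n,0)$ is reduced and equidimensional, and $\omega=(\omega^{(1)},\dots,\omega^{(s)})$ is a collection of sets of 1-forms with an isolated special point. For an isolated complete intersection singularity they computed it as a difference of two colengths \cite{EG,EG1}. For a single form it is the Euler obstruction of the form, which Gaffney \cite{G} studied on arbitrary $X$ by means of the multiplicity of a pair of modules.

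The general case was taken up by Gaffney and Grulha \cite[Theorem 5.13, Corollary 5.14]{GG}. They order the sets of forms and make them generic one at a time. This gives $\Ch_{X,0}\omega$ as a sum of up to $s$ multiplicities of pairs of modules, each taken over an auxiliary degeneracy locus. Their theorem assumes that the degeneracy locus of the first $s-1$ sets lies generically in the smooth part of $X$, and the moving lemma behind it \cite[Proposition 4.10]{GG} assumes generic transversality.

Later formulas concern special situations. Gorsky and Gusein-Zade \cite{GGZ} defined a homological index of a collection when $X$ has an isolated singularity. Zach \cite{Z} gave a homological formula for the differential of one function. Collections attached to maps are treated in \cite{BGR,GRS,LRS}. See \cite{EG2} for a survey. We know of no later general formula in terms of modules on $X$.

In this work we replace the sum by one term and remove the hypotheses. Let $JM(X)$ be the Jacobian module, let $M_i=JM(X,\omega^{(i)})$ be its augmentation by the $r_i$ forms of $\omega^{(i)}$, and let $N_i=JM(X)\oplus\cO_{X,0}^{r_i}$. Filter the product $N_1^{m_1}\cdots N_s^{m_s}$ by the total number of factors taken from the $M_i$. Add up the lengths of the parts of the successive quotients which are supported at the origin. For large $m_i$ the result is a polynomial, and we write $e_\bk(M,N)$ for its coefficient of $m_1^n\cdots m_s^n/(n!)^s$. Our main result, Theorem \ref{main}, says that
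\[
\Ch_{X,0}\omega=e_\bk(M,N)
\]
for every collection with an isolated special point. The right side involves only modules on $X$ itself. It uses no ordering of the sets, no auxiliary locus and no generic choice. It is also defined when the special point is not isolated, and in all cases it is the number of special points of a general perturbation $\omega+t\ell$ by constant forms which tend to the origin. For the differential of one function such numbers were expressed through vanishing cycles by Maxim, Rodriguez and Wang \cite{MRW}.

The ingredients of $e_\bk(M,N)$ are known. For $s=1$ the construction is that of the $j$-multiplicity of Achilles and Manaresi \cite{AM}, in the form given to it for modules by Ulrich and Validashti \cite{UV}. Mixed multiplicities of modules of finite colength are due to Kirby and Rees \cite{KR} and to Kleiman and Thorup \cite{KT}; see also \cite{CR,KKV}. In the language of Cid-Ruiz \cite[\S3]{CR}, our number is a mixed $j$-multiplicity of an associated graded ring. Our main tool is deformation to the normal cone \cite[Chapter 5]{F}, which also underlies \cite{KT}. The point is to apply it once, to the sum of the ideals defined by the $M_i$, so that all the sets of forms move at the same time.

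In section 2 we define the multiplicity and show that it solves an intersection problem for arbitrary pairs of modules. In section 3 we collect the facts about the Chern obstruction that we need, and in section 4 we describe special points in terms of modules.

In section 5 we prove the main theorem. We then show that $\Ch_{X,0}\omega$ is also a single mixed multiplicity of pairs of finite colength, and obtain a numerical test for a special point to be isolated (Theorem \ref{trunc}). It follows that the obstruction depends only on the integral closures of the $M_i$, and that it is finitely determined (Corollary \ref{closure}). By evaluating the Hilbert polynomial we find the sharp lower bound for the obstruction in terms of the orders of the forms (Corollary \ref{bound}). Two examples show what is gained by dropping the hypothesis of \cite{GG}.

In section 6 we treat bundles defined only on a Zariski open subset of $X$, an extension proposed at the end of \cite{GG}. At the same time we replace linear dependence by arbitrary Schubert conditions. The answer is again one coefficient of a Hilbert polynomial (Theorem \ref{schubert}).

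\section{Mixed multiplicities of pairs of modules}

Throughout, $(X,0)\subset(\C^n,0)$ is a reduced germ of pure dimension $d\ge1$. Adding a coordinate if necessary, we take $d<n$. We write $\cO=\cO_{X,0}$, $\fm$ for its maximal ideal, and $H^0_\fm(\cdot)$ for the submodule of elements killed by a power of $\fm$. The ball of radius $\varepsilon$ about $0$ is $B_\varepsilon$. ``General'' means ``in a non-empty Zariski open set'', and a multi-index is large if all its entries are large. We fix positive integers $\bk=(k_1,\dots,k_s)$ with sum $d$.

The integral closure $\overline M$ of $M\subset\cO^p$ consists of the elements whose pullback to each curve $(\C,0)\to(X,0)$ lies in the module generated by the pullback of $M$. If $M\subset N\subset\overline M$, then $M$ is called a reduction of $N$. This holds exactly when the Rees algebra of $N$ is finite over that of $M$; see \cite{G0} and \cite[Chapter 16]{HS}.

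Let $M_i\subset N_i\subset\cO^{p_i}$, $1\le i\le s$, be modules such that $N_i$ has generic rank $g_i\ge1$ on every component of $X$. Put
\[
n_i=g_i+k_i-1,\qquad D=\sum_i n_i=d+\sum_i(g_i-1).
\]
View the elements of $\cO^{p_i}$ as linear forms, using a separate set of variables for each $i$. The $N_i$ generate the multigraded Rees algebra
\[
\cR=\cR(N)=\bigoplus_{\bm\in\mathbb N^s}N^\bm,\qquad N^\bm=N_1^{m_1}\cdots N_s^{m_s}.
\]
Let $P=\Projan\cR$ be its multiprojective analytic spectrum. Let $U\subset X_{reg}$ be a dense Zariski open set on which a matrix of generators of each $N_i$ has rank $g_i$. Over $U$, the space $P$ is the fiber product of the projectivized row spaces of these matrices, and $P$ is the closure of this part. So $P$ is reduced of pure dimension $D$. Elements of $N_i$ are sections of the $i$-th tautological line bundle on $P$.

Let $I\subset\cR$ be the ideal generated by $M_1,\dots,M_s$. Thus $(I^w)_\bm$ is the sum of the modules $M^\bu N^{\bm-\bu}$ with $\bu\le\bm$ and $|\bu|=w$. The function we are interested in is
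\begin{equation}\label{H}
H(\bm)=\sum_{w\ge0}\len H^0_\fm\big((I^w)_\bm/(I^{w+1})_\bm\big).
\end{equation}
To study it, form the extended Rees algebra $\cB=\bigoplus_{w\in\mathbb Z}I^wt^{-w}$, where $I^w=\cR$ for $w\le0$. We give $t$ degree $0$. Then $\cB$ is generated over $\cO[t]$ by the $N_i$ and the $t^{-1}M_i$, so it is standard multigraded, and $\cB/t\cB=\bigoplus_w I^w/I^{w+1}$. Multiplying the generators by $t$ identifies $\cB$ with the Rees algebra of the modules $M_i+tN_i$ on $X\times\C$. Hence $W=\Projan\cB$ is reduced, and it is the closure of its part over $t\ne0$. That part is isomorphic to $P\times\C^*$.

We state the two basic lemmas in a form that will also serve in section 6.

\smallskip\noindent\emph{Setup.}
Let $\mathbb F$ be a product of partial flag manifolds, for instance of projective spaces. Let $W\subset X\times\C\times\mathbb F$ be a reduced closed analytic subspace of pure dimension $D+1$, defined over a neighborhood of $(0,0)$. Let $W^\circ\subset W$ be a smooth dense Zariski open subset on which $t\ne0$. Write $W_t$ for the fibers over $\C$, and $E\subset\mathbb F$ for the set-theoretic fiber over $(0,0)$. Since $W_0$ has pure dimension $D$, the set $E$ is projective of dimension at most $D$. Let $Z(W)$ be the part of the cycle $[W_0]$ formed by the components contained in $E$. It is an effective $D$-cycle on $\mathbb F$, possibly zero.

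\begin{lemma}\label{hilb}
In the setup, suppose that $W=\Projan\cB$ for a standard multigraded $\cO[t]$-algebra $\cB$. Let $h_i$ be the first Chern classes of the tautological bundles, and put $G=\cB/t\cB$. Then, for large $\bm$, the length of $H^0_\fm(G_\bm)$ is a polynomial of total degree at most $D$, whose part of degree $D$ is
\[
\frac1{D!}\int_{Z(W)}\Big(\sum_i m_ih_i\Big)^D .
\]
\end{lemma}

\begin{proof}
Since $G$ is Noetherian, $H^0_\fm(G)=(0:_G\fm^a)$ for all large $a$. This is a finite graded module over $G/\fm^aG$, which is standard multigraded over an Artin ring. It defines a coherent sheaf $\mathcal G$ on a projective scheme with support $E$. For large $\bm$ the length in question is $\chi(\mathcal G(\bm))$. This is a polynomial of degree at most $D$, and its part of degree $D$ is the integral of $(\sum m_ih_i)^D/D!$ over the $D$-cycle of $\mathcal G$.

A $D$-dimensional component of $E$ is a component of $W_0$. At its general point $\fm\cO_{W_0}$ is nilpotent, so $\mathcal G=\cO_{W_0}$ there. Thus the $D$-cycle of $\mathcal G$ is $Z(W)$. (Compare \cite[Lemma 3.5]{CR}.)
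\end{proof}

\begin{definition}\label{def}
The \emph{mixed multiplicity of type $\bk$} of the pairs $M_i\subset N_i$, written $e_\bk(M,N)$, is the coefficient of $\prod_i m_i^{n_i}/n_i!$ in the polynomial which agrees with \eqref{H} for large $\bm$.
\end{definition}

By Lemma \ref{hilb},
\begin{equation}\label{deg}
e_\bk(M,N)=\int_{Z(W)}h_1^{n_1}\cdots h_s^{n_s},
\end{equation}
which is a non-negative integer. No finiteness condition on $N_i/M_i$ is needed. When there is one, part (1) below shows that we recover the relative mixed multiplicity of the two Rees algebras \cite{KR,CR}.

\begin{proposition}\label{finite}
Suppose $M_i$ and $M_i'$ have finite colength in $N_i$ for all $i$.
\begin{enumerate}
\item $H(\bm)=\len(N^\bm/M^\bm)$.
\item If $M_i\subset\overline{M_i'}$ for all $i$, then $e_\bk(M',N)\le e_\bk(M,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The modules $(I^w)_\bm$ decrease from $N^\bm$ at $w=0$ to $M^\bm$ at $w=|\bm|$, and are zero afterwards. The quotients with $w<|\bm|$ have finite length. The last quotient $M^\bm$ lies in a free module, so $H^0_\fm(M^\bm)=0$.

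(2) Put $M_i''=M_i+M_i'$. By (1) and additivity of length,
\begin{align*}
e_\bk(M,N)&=e_\bk(M,M'')+e_\bk(M'',N),\\
e_\bk(M',N)&=e_\bk(M',M'')+e_\bk(M'',N).
\end{align*}
So it is enough to prove $e_\bk(M',M'')=0$. Each $M_i'$ is a reduction of $M_i''$. Hence $\cR(M'')/\cR(M')$ is a finite $\cR(M')$-module, and it is killed by a power of $\fm$. It is supported on the fiber of $\Projan\cR(M')$ over $0$, which has dimension less than $D$. Its Hilbert polynomial therefore has degree less than $D$.
\end{proof}

The next lemma is our moving lemma.

\begin{lemma}\label{move}
In the setup, let $\Lambda\subset\mathbb F$ be a general translate, under the product of the general linear groups, of a smooth subvariety of codimension $D$. Then, for $0<|t|\ll\varepsilon\ll1$, the scheme $W_t\cap(B_\varepsilon\times\Lambda)$ consists of $Z(W)\cdot\Lambda$ reduced points. They lie in $W^\circ$, and their images in $X$ tend to $0$ with $t$.
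\end{lemma}

\begin{proof}
Let $\pi\colon W'\to W$ be the normalization. There is a closed algebraic set $E'\subset E$ of dimension less than $D$ such that each $y\in E\setminus E'$ has the following properties.
\begin{itemize}
\item[(a)] Near $y$, the sets $E$, $W_0$ and $W\setminus W^\circ$ coincide and are smooth of dimension $D$.
\item[(b)] At each $y'\in\pi^{-1}(y)$ the space $W'$ is smooth, $t\circ\pi=\tau^{b(y')}$ for a local coordinate $\tau$, and $\pi$ maps $\{\tau=0\}$ locally isomorphically onto $E$.
\end{itemize}
For (a), note that $E\subset W_0\subset W\setminus W^\circ$ and that the last set has dimension at most $D$. So its components which are not contained in $E$ meet $E$ in dimension less than $D$. For (b), use that a normal space is smooth in codimension one, and that a finite map between reduced spaces of the same pure dimension is generically a local isomorphism. The multiplicity in $Z(W)$ of the component through $y$ is $\sum_{y'}b(y')$.

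By Kleiman's transversality theorem \cite{K}, a general translate $\Lambda$ misses $E'$ and meets $E\setminus E'$ transversally in finitely many points $y$. Thus
\[
Z(W)\cdot\Lambda=\sum_y\sum_{y'\in\pi^{-1}(y)}b(y').
\]
Let $f_1,\dots,f_D$ be local equations of $\Lambda$ at $y$. By (b), their pullbacks together with $\tau$ are coordinates on $W'$ at $y'$. So for small $t_0\neq0$ the equations $f_1=\dots=f_D=0$, $t=t_0$ define $b(y')$ reduced points near $y'$, and these tend to $y'$ with $t_0$. By (a) they lie over $W^\circ$, where $\pi$ is an isomorphism.

Finally, $W'$ is proper over $X\times\C$. So over a small enough neighborhood of $(0,0)$, every point of $W'$ which maps into $\Lambda$ lies in one of the charts just used.
\end{proof}

We can now solve the intersection problem for modules. Choose matrices $A_i$, $A_i'$, $B_i$ such that $A_i$ has $n_i$ columns, the columns of $(A_i\,|\,A_i')$ generate $M_i$, and the columns of $(A_i\,|\,A_i'\,|\,B_i)$ generate $N_i$. Zero columns are allowed. The matrix $A_i'$ may be empty, but $B_i$ should have at least one column. For constant matrices $C_i'$, $C_i$ with $n_i$ columns, put
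\[
\Phi_i=A_i+A_i'C_i'+tB_iC_i .
\]
The columns of $\Phi_1,\dots,\Phi_s$ give $D$ sections of line bundles on $P$.

\begin{theorem}\label{modules}
For general $(C_i',C_i)_i$ and $0<|t|\ll\varepsilon\ll1$, these sections have exactly $e_\bk(M,N)$ common zeros over $B_\varepsilon$. The zeros are simple and lie over distinct points of $U$, which tend to $0$ with $t$. These are the points of $U\cap B_\varepsilon$ at which every $\Phi_i$ has rank less than $g_i$.
\end{theorem}

\begin{proof}
The columns of the matrices $(t^{-1}A_i\,|\,t^{-1}A_i'\,|\,B_i)$ generate $\cB$ over $\cO[t]$. They embed $W$ in $X\times\C\times\mathbb F$, where $\mathbb F$ is a product of projective spaces with blocks of coordinates $[y_i:y_i':y_i'']$. Take $W^\circ\cong P|_U\times\C^*$.

A general product $\Lambda$ of linear subspaces of codimensions $n_1,\dots,n_s$ has equations $y_i+y_i'C_i'+y_i''C_i=0$. On $W_t\cong P$, $t\ne0$, these equations are the columns of the $t^{-1}\Phi_i$. By \eqref{deg} we have $Z(W)\cdot\Lambda=e_\bk(M,N)$. So Lemma \ref{move} gives the number of zeros, and shows that they are simple and lie over points of $U$ tending to $0$.

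Over $x\in U$, a zero is a choice for each $i$ of a hyperplane in the $g_i$-dimensional fiber of $N_i$ which contains the columns of $\Phi_i(x)$. Such a choice exists exactly when all the ranks drop. The choices form a product of projective spaces, which, being finite, is a point.
\end{proof}

If $s=2$, the $N_i$ are the ambient free modules and the $A'_i$ are empty, this computes the intersection number of two modules of \cite[Theorem 2.3]{GG}, without the transversality assumption made there.

\section{Collections of 1-forms}

Put $r_i=d-k_i+1$. A \emph{collection} $\omega$ consists of sets $\omega^{(i)}=(\omega^{(i)}_1,\dots,\omega^{(i)}_{r_i})$, $1\le i\le s$, of germs of holomorphic 1-forms on $(\C^n,0)$. We regard $\omega^{(i)}$ as an $r_i\times n$ matrix. Let $\cL$ be the vector space of collections with constant coefficients, so that $\omega$ is a map germ from $(\C^n,0)$ to $\cL$.

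The Nash modification $\widetilde X$ is the closure of $\{(x,T_xX):x\in X_{reg}\}$ in $X\times G(d,n)$. Its tautological bundle $\widetilde T$ is the Nash bundle.

\begin{definition}[\cite{EG}]
A point $x\in X$ is \emph{special} for $\omega$ if there is a point $(x,\Pi)\in\widetilde X$ such that, for every $i$, the forms of $\omega^{(i)}(x)$ are linearly dependent on $\Pi$. The origin is \emph{at most an isolated special point} if some punctured neighborhood of it has no special points. A special point $x$ is \emph{non-degenerate} if $x\in X_{reg}$ and the maximal minors of the restrictions of the $\omega^{(i)}$ to $TX$ together generate the maximal ideal of $\cO_{X,x}$.
\end{definition}

The triples $(x,\Pi,\alpha)\in\widetilde X\times\cL$ for which each $\alpha^{(i)}$ is dependent on $\Pi$ form a locally trivial fibration over $\widetilde X$. Its fiber is irreducible of codimension $\sum k_i=d$ in $\cL$. Let $\D$ be its image in $X\times\cL$, with the reduced structure. Then $\D$ is the closure of its part over $X_{reg}$, and has pure dimension $\dim\cL$. A point $x$ is special exactly when $(x,\omega(x))\in\D$.

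The Chern obstruction is defined by obstruction theory on $\widetilde X$. We use only the following properties, due to Ebeling and Gusein-Zade.

\begin{proposition}[{\cite[\S\S1--2]{EG}}]\label{facts}
Suppose the origin is at most an isolated special point of $\omega$.
\begin{enumerate}
\item $\Ch_{X,0}\omega$ is the intersection number at $(0,\omega(0))$ of $\D$ and the graph of $\omega$ in $\C^n\times\cL$.
\item $\Ch_{X,0}\omega$ is the sum of the Chern obstructions at the nearby special points of a small deformation of $\omega$. A non-degenerate special point has Chern obstruction $1$.
\end{enumerate}
\end{proposition}

\section{Special Points}

Let $F=(F_1,\dots,F_p)$ generate the ideal of $X$. The Jacobian module $JM(X)\subset\cO^p$ is generated by the columns of $DF$. Following \cite{GG}, let $JM(X,\omega^{(i)})$ be the module generated by the $n$ columns of the matrix $A_i$ below, and put
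\begin{equation}\label{pairs}
\begin{gathered}
M_i=JM(X,\omega^{(i)})\ \subset\ N_i=JM(X)\oplus\cO^{r_i},\\
A_i=\begin{pmatrix}DF\\ \omega^{(i)}\end{pmatrix},\qquad
B_i=\begin{pmatrix}0\\ \mathrm{Id}_{r_i}\end{pmatrix}.
\end{gathered}
\end{equation}
The columns of $(A_i\,|\,B_i)$ generate $N_i$, and we may take $U=X_{reg}$. The generic rank of $N_i$ is $g_i=n-d+r_i=n-k_i+1$. Hence $n_i=n$ for all $i$, and $D=sn$. Note that $P=\Projan\cR(N)$ does not depend on $\omega$.

\begin{proposition}\label{special}
A point of $X$ is special for $\omega$ if and only if the columns of $A_1,\dots,A_s$ have a common zero on $P$ over it. A simple zero over a point of $X_{reg}$ gives a non-degenerate special point.
\end{proposition}

\begin{proof}
Generate $N_i$ by the columns of $DF$ and the basis of $\cO^{r_i}$. Over $X_{reg}$, the points of $P$ are then the tuples $(x,[\xi_1:\lambda_1],\dots,[\xi_s:\lambda_s])$, where $\xi_i\in(\C^n)^*$ vanishes on $T_xX$ and $\lambda_i\in\C^{r_i}$. Replacing $T_xX$ by $\Pi$ defines a fiber bundle over $\widetilde X$. Its total space is proper over $X$ and is the closure of its part over $X_{reg}$, so it maps onto $P$. Thus a tuple lies in $P$ exactly when all the $\xi_i$ vanish on one plane $\Pi$ with $(x,\Pi)\in\widetilde X$.

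The columns of $A_i$ are the components of $\xi_i+\lambda_i\omega^{(i)}(x)$. If they vanish, then $\lambda_i\ne0$, and $\lambda_i$ is a linear relation among the forms of $\omega^{(i)}(x)$ on $\Pi$. Conversely, such relations give a zero on setting $\xi_i=-\lambda_i\omega^{(i)}(x)$. This proves the first statement.

Over $X_{reg}$, eliminate the $\xi_i$. The scheme of zeros becomes the subscheme of $X_{reg}\times\prod\mathbb P^{r_i-1}$ defined by $\lambda_i\omega^{(i)}|_{TX}=0$. At an isolated zero each $\omega^{(i)}|_{T_xX}$ has rank $r_i-1$. Row and column operations near $x$ then reduce this $r_i\times d$ matrix to an identity block and one row $(f_{i1},\dots,f_{ik_i})$. Both the scheme of zeros and the scheme defined by the maximal minors are locally isomorphic to $\{f_{ij}=0\text{ for all }i,j\}$. The second statement follows.
\end{proof}

Suppose now that $0$ is special. Let $S$ be the local ring of $\D$ at $(0,\omega(0))$, and let $J\subset S$ be generated by the $\dim\cL$ entries of $\alpha-\omega(x)$. The special point is isolated exactly when $J$ is primary to the maximal ideal. In that case, by Proposition \ref{facts}(1) and \cite[\S7.1]{F}, the Chern obstruction is a Samuel multiplicity:
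\begin{equation}\label{samuel}
\Ch_{X,0}\omega=e(J)\ge1.
\end{equation}
For $q\ge1$ the ideal $J_q=J+\fm^qS$ is always primary to the maximal ideal.

\begin{lemma}\label{jet}
Suppose $0$ is special for $\omega$. Let $\eta$ be a general collection whose coefficients are homogeneous polynomials of degree $q\ge1$. Then $0$ is an isolated special point of $\omega+\eta$, and $\Ch_{X,0}(\omega+\eta)=e(J_q)$.
\end{lemma}

\begin{proof}
The ideal $J_q$ is generated by the entries of $\alpha-\omega(x)$ and the monomials of degree $q$ in $x$. It has a reduction generated by $\dim S=\dim\cL$ general linear combinations of these \cite[\S8.6]{HS}. After row reduction, the combinations are the entries of $\alpha-\omega(x)-\eta(x)$ with $\eta$ general. Now apply \eqref{samuel} to $\omega+\eta$.
\end{proof}

\section{Computing Chern Numbers}

We can now prove our main result. In this section $M$ and $N$ are the modules \eqref{pairs}.

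\begin{theorem}\label{main}
Let $(X,0)\subset(\C^n,0)$ be a reduced equidimensional germ, and let $\omega$ be any collection of holomorphic 1-forms of type $\bk$.
\begin{enumerate}
\item For general $\ell\in\cL$ and $0<|t|\ll\varepsilon\ll1$, the collection $\omega+t\ell$ has exactly $e_\bk(M,N)$ special points in $X\cap B_\varepsilon$. They are non-degenerate and tend to $0$ with $t$.
\item If the origin is at most an isolated special point of $\omega$, then
\[
\Ch_{X,0}\omega=e_\bk\Big(\big(JM(X,\omega^{(i)})\big)_i,\ \big(JM(X)\oplus\cO^{d-k_i+1}\big)_i\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $n_i=n$, Theorem \ref{modules} applies to the matrices \eqref{pairs}, with $A_i'$ empty and $C_i=\ell^{(i)}$. We get
\[
\Phi_i=A_i+tB_i\ell^{(i)}=\begin{pmatrix}DF\\ \omega^{(i)}+t\ell^{(i)}\end{pmatrix}.
\]
The columns of these matrices have $e_\bk(M,N)$ common zeros on $P$ over $B_\varepsilon$. The zeros are simple and lie over distinct points of $X_{reg}$, which tend to $0$. By Proposition \ref{special} for $\omega+t\ell$, these points are all the special points in $B_\varepsilon$, and they are non-degenerate. This proves (1), and (2) follows from Proposition \ref{facts}(2).
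\end{proof}

When the special point is not isolated the obstruction of \cite{EG} is not defined, and (1) is only a statement about the count.

The quotients $N_i/M_i$ usually have infinite length, which is why $H^0_\fm$ appears in \eqref{H}. One can also work with ordinary lengths. For $q\ge1$ put
\[
\beta_q(\omega)=e_\bk\big((M_i+\fm^qN_i)_i,\ N\big).
\]
By Proposition \ref{finite}(1), this is the coefficient of $m_1^n\cdots m_s^n/(n!)^s$ in
\[
\len\frac{N_1^{m_1}\cdots N_s^{m_s}}{(M_1+\fm^qN_1)^{m_1}\cdots(M_s+\fm^qN_s)^{m_s}} .
\]

\begin{theorem}\label{trunc}
For every collection $\omega$ we have $\beta_1(\omega)\le\beta_2(\omega)\le\cdots$. Moreover:
\begin{enumerate}
\item If $\beta_q(\omega)=\beta_{q+1}(\omega)$ for one value of $q$, then the origin is at most an isolated special point, and $\beta_{q'}(\omega)=\Ch_{X,0}\omega$ for all $q'\ge q$.
\item If the origin is at most an isolated special point, then $\beta_q(\omega)=\Ch_{X,0}\omega$ for all $q\ge\max(1,\Ch_{X,0}\omega)$.
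\end{enumerate}
\end{theorem}

\begin{proof}
Since $N_i=M_i+(0\oplus\cO^{r_i})$, we have
\begin{equation}\label{Mq}
M_i+\fm^qN_i=M_i+(0\oplus\fm^q\cO^{r_i}).
\end{equation}
Apply Theorem \ref{modules}, taking for the columns of $A_i'$ the products of the columns of $B_i$ with the monomials of degree $q$. With Proposition \ref{special}, it shows that $\omega+\eta+t\ell$ has $\beta_q(\omega)$ special points near $0$, all non-degenerate. Here $(\eta,\ell)$ is general and $\eta$ is homogeneous of degree $q$.

If $0$ is not special for $\omega$, it is not special for $\omega+\eta$. As $\D$ is closed, all the $\beta_q(\omega)$ then vanish, and so does $\Ch_{X,0}\omega$. So assume that $0$ is special. By Lemma \ref{jet} and Proposition \ref{facts}(2),
\[
\beta_q(\omega)=\Ch_{X,0}(\omega+\eta)=e(J_q).
\]
Since $J_{q+1}\subset J_q$, the sequence is non-decreasing.

(1) The analytic local ring $S$ is equidimensional, hence formally equidimensional. In such a ring, two nested ideals of finite colength with the same multiplicity have the same integral closure, by Rees's theorem \cite[Theorem 11.3.1]{HS}. So along each curve in $\D$ through $(0,\omega(0))$,
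\[
\min(\ord J,\ q\ord\fm)=\min(\ord J,\ (q+1)\ord\fm).
\]
This forces $\ord J\le q\ord\fm$. Hence $\fm^qS\subset\overline J$. Therefore $J$ is primary to the maximal ideal, and $e(J_{q'})=e(J)=\Ch_{X,0}\omega$ for $q'\ge q$.

(2) We have $1\le e(J_q)\le e(J)$. By (1), the sequence increases strictly as long as it is below $e(J)$. So it has reached $e(J)$ when $q=e(J)$.
\end{proof}

\begin{corollary}\label{closure}
Suppose the origin is at most an isolated special point of $\omega$. Put $c=\Ch_{X,0}\omega$, and let $\omega'$ be another collection of type $\bk$. In each of the following cases, the origin is at most an isolated special point of $\omega'$.
\begin{enumerate}
\item If $JM(X,\omega^{(i)})\subset\overline{JM(X,\omega'^{(i)})}$ for all $i$, then $\Ch_{X,0}\omega'\le c$. In particular, the Chern obstruction depends only on the integral closures of the augmented Jacobian modules.
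\item If the coefficients of $\omega'-\omega$ lie in $\fm^{c+1}$, then $\Ch_{X,0}\omega'=c$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), Proposition \ref{finite}(2) gives $\beta_q(\omega')\le\beta_q(\omega)\le c$ for all $q$. So the sequence $\beta_q(\omega')$ becomes constant, and Theorem \ref{trunc}(1) applies.

In case (2), if $c=0$ then $0$ is special for neither collection, by \eqref{samuel}. If $c\ge1$, then \eqref{Mq} gives $\beta_q(\omega')=\beta_q(\omega)=c$ for $q=c$ and $q=c+1$, and Theorem \ref{trunc}(1) applies again.
\end{proof}

The form $x^c\,dx$ on a line has $\beta_q=\min(q,c)$. So the bounds in Theorem \ref{trunc}(2) and Corollary \ref{closure}(2) cannot be lowered.

We next evaluate the Hilbert polynomial in a case where $X$ is arbitrary. Let $Y$ be the blowup of $\widetilde X$ along $\fm$, with exceptional divisor $\Delta$, and put $h=c_1(\cO_Y(-\Delta))$. For $\bj\in\mathbb N^s$ with $|\bj|<d$, put
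\[
\gamma_\bj=\int_\Delta c_{j_1}(\widetilde T^*)\cdots c_{j_s}(\widetilde T^*)\,h^{d-1-|\bj|}.
\]
These numbers are non-negative, because the bundles involved are generated by global sections. The number $\gamma_{\mathbf 0}$ is the multiplicity of $X$. Those with one non-zero index are the polar multiplicities of L\^e and Teissier \cite{LT}.

\begin{corollary}\label{bound}
Suppose the origin is at most an isolated special point of $\omega$, and the coefficients of $\omega^{(i)}$ lie in $\fm^{a_i}$, where $a_i\ge0$. Then, with $0^0=1$,
\[
\Ch_{X,0}\omega\ \ge\ \sum_{\mathbf 0\le\bj\le\bk,\ \bj\ne\bk}\gamma_\bj\prod_{i=1}^s\binom{d-j_i}{k_i-j_i}a_i^{k_i-j_i}.
\]
Equality holds on a dense open subset of the space $\mathcal H$ of collections whose $i$-th set has homogeneous coefficients of degree $a_i$.
\end{corollary}

\begin{proof}
Put $K_i=JM(X)\oplus\fm^{a_i}\cO^{r_i}$. For large $q$ we have $M_i+\fm^qN_i\subset K_i$. So $\Ch_{X,0}\omega\ge e_\bk(K,N)$, by Theorem \ref{trunc} and Proposition \ref{finite}(2).

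As in the proof of Theorem \ref{trunc}, for general $(\eta,\ell)\in\mathcal H\times\cL$ the collection $\eta+t\ell$ has $e_\bk(K,N)$ special points near $0$, all non-degenerate. Evaluation at any $x\ne0$ maps $\mathcal H$ onto $\cL$. So the pairs $(x,\eta)$ with $x\neq 0$ special for $\eta$ form a set of dimension $\dim\mathcal H$, and its closure meets $\{0\}\times\mathcal H$ in a proper analytic subset. A general $\eta$ outside this subset has at most an isolated special point at $0$, and so $\Ch_{X,0}\eta=e_\bk(K,N)$.

It remains to compute $e_\bk(K,N)$. Let $Q^\bu$ be the product of the $u_i$-th powers of $s$ copies of $JM(X)$, in separate variables, and put $\phi(\bu,v)=\dim_\C\fm^vQ^\bu/\fm^{v+1}Q^\bu$. Expanding the powers of the direct sums gives
\begin{equation}\label{expand}
\len\frac{N^\bm}{K^\bm}=\sum_{\bu+\mathbf p=\bm}\ \prod_i\binom{p_i+r_i-1}{r_i-1}\sum_{0\le v<\mathbf a\cdot\mathbf p}\phi(\bu,v).
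\end{equation}
Now $\phi$ is the Hilbert function of the fiber over $0$ of
\[
P'=\Projan\cR(JM(X),\dots,JM(X),\fm).
\]
This fiber is a Cartier divisor, of dimension $\delta=d-1+s\sigma$, where $\sigma=n-d-1$. The $s$-fold fiber product over $Y$ of the projectivized annihilator of $\widetilde T$ maps birationally onto $P'$. On each factor, the $(\sigma+j)$-th power of the tautological class pushes forward to $c_j(\widetilde T^*)$. Hence for large $(\bu,v)$ the function $\phi$ is a polynomial with leading form
\[
\sum_{|\bj|<d}\gamma_\bj\,\frac{v^{d-1-|\bj|}}{(d-1-|\bj|)!}\prod_i\frac{u_i^{\sigma+j_i}}{(\sigma+j_i)!}.
\]

If some of the variables are fixed, $\phi$ is the Hilbert function of a finite module over the analogous fiber ring of the remaining modules. That fiber has dimension at most $\delta$. By induction on the number of free variables, $\phi=O((1+|\bu|+v)^\delta)$ everywhere. So replacing $\phi$ by its leading form changes \eqref{expand} only by $O(|\bm|^{sn-1})$.

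Up to lower order terms, summing over $v$ replaces the factor involving $v$ by
\[
\frac{(\mathbf a\cdot\mathbf p)^{d-|\bj|}}{(d-|\bj|)!}=\sum_{|\mathbf b|=d-|\bj|}\ \prod_i\frac{(a_ip_i)^{b_i}}{b_i!}.
\]
For each $i$, dropping the index and using $r+\sigma=n-k$, we have
\[
\sum_{u+p=m}\frac{p^{b+r-1}}{b!\,(r-1)!}\,\frac{u^{\sigma+j}}{(\sigma+j)!}
=\binom{b+r-1}{b}\frac{m^{n+b+j-k}}{(n+b+j-k)!}+\text{lower terms}.
\]
The exponent is $n$ exactly when $b=k-j$, and the binomial coefficient is then $\binom{d-j}{k-j}$. This gives the stated sum.
\end{proof}

The term $\bj=\mathbf 0$ alone gives $\Ch_{X,0}\omega\ge\operatorname{mult}_0(X)\prod_i\binom d{k_i}a_i^{k_i}$.

We give two examples with $d=2$ and $\bk=(1,1)$. In both, $\widetilde X$ is smooth. So the Chern obstruction is the intersection number on $\widetilde X$ of the curves defined by the two determinants.

\begin{example}
Let $X=\{xy=0\}\subset\C^3$, and take
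\[
\omega^{(1)}=(dz,\ z\,dx+y\,dy),\qquad \omega^{(2)}=(dz,\ x\,dx+z\,dy).
\]
The Nash modification is the disjoint union of the two planes. Up to sign, the determinants are $y$ and $z$ on the plane $x=0$, and they are $z$ and $x$ on the plane $y=0$. So the origin is an isolated special point, with Chern obstruction $2$. The singular line of $X$ is a component of the degeneracy locus of each set. Thus the hypothesis of \cite[Theorem 5.13]{GG} fails for both orderings, while Theorem \ref{main} applies.
\end{example}

\begin{example}
Components in the singular locus cannot simply be discarded. As in \cite[Example 5.18]{GG}, let $X=\{y^2=x^3\}\subset\C^3$ and
\begin{align*}
\omega^{(1)}&=(x^3dy+z^2dz,\ z^3dx+x^2dz),\\
\omega^{(2)}&=(y^2dx+z^3dy,\ y^3dy+z^2dz).
\end{align*}
The Nash modification is $(u,z)\mapsto(u^2,u^3,z)$, and $\widetilde T$ has the frame $(2,3u,0)$, $(0,0,1)$. The determinants are $3u^{11}-2z^5$ and $uz^2(2u^5+3z^3)$. Hence $\Ch_{X,0}\omega=5+22+25=52$. The value $47$ recorded in \cite{GG} omits the factor $u$, which defines the singular line.
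\end{example}

\section{Other bundles and Schubert conditions}

Let $A$ be a $p\times\rho$ matrix over $\cO$, of generic rank $\rho-f$ on every component of $X$. On a dense Zariski open set $U\subset X_{reg}$ its kernel is a bundle $\mathcal E$ of rank $f$. The closure of $\{(x,\mathcal E_x):x\in U\}$ in $X\times G(f,\rho)$ is the relative Nash transformation of \cite{GG}, which we again denote by $\widetilde X$. A \emph{form} is now a row of $\rho$ holomorphic germs. The earlier sections deal with $A=DF$.

Let $\kappa=(\kappa_1\ge\dots\ge\kappa_l>0)$ be a partition with $\kappa_1\le f$. Put $r(j)=f-\kappa_j+j$ and $r=r(l)$. We call $r$ forms \emph{$\kappa$-degenerate} on an $f$-plane $\Pi$ if, for each $j$, the first $r(j)$ of them satisfy at least $j$ independent linear relations on $\Pi$. This condition has codimension $|\kappa|$ and represents the class $\det(c_{\kappa_a+b-a}(\mathcal E^*))$; see \cite{KL} and \cite[\S14.3]{F}. For $l=1$ it is linear dependence. For rectangular $\kappa$ it says that the rank drops by at least $l$.

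Fix partitions $\kappa^{(1)},\dots,\kappa^{(s)}$, of lengths $l_i$ and total size $d$, and let $\omega$ be a collection of sets of forms of the corresponding sizes. A point $x$ is \emph{special} if, for some $(x,\Pi)\in\widetilde X$, each $\omega^{(i)}(x)$ is $\kappa^{(i)}$-degenerate on $\Pi$. Define $\cL$ and $\D$ as in section 3. Again $\dim\D=\dim\cL$. If the origin is at most an isolated special point, we define the \emph{Schubert obstruction} of $\omega$ to be the intersection number of $\D$ and the graph of $\omega$ at $(0,\omega(0))$.

Let $M_i$ be generated by the columns of $A$ augmented by $\omega^{(i)}$. Let $N_i\supset M_i$ be the direct sum of the column module of $A$ and a free module with one generator for each form of $\omega^{(i)}$. We replace the powers of $N_i$ by products of minors, as follows.

Fix $i$ and drop it from the notation. Let $T$ be an $l\times(p+r)$ matrix whose $j$-th row $T_j$ has indeterminates in its first $p+r(j)$ places and zeros elsewhere. For $j\le l$ and $v_1,\dots,v_j\in N$, form the \emph{bracket}
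\[
[v_1,\dots,v_j]=\det(T_av_b)_{1\le a,b\le j}.
\]
Use a separate matrix $T^{(i)}$ for each $i$, and let $\cR$ be the $\cO$-algebra generated by all the brackets. Let $\cR_\mu$ be its part of degree $\mu_{ij}$ in the $j$-th row of $T^{(i)}$ for all $i,j$. It is spanned by the products which have $m_{ij}=\mu_{ij}-\mu_{i,j+1}$ brackets of size $j$ from $N_i$, where $\mu_{i,l_i+1}=0$. Let $\mathcal F^w_\mu\subset\cR_\mu$ be spanned by those products in which at least $w$ entries in total are taken from the $M_i$. Put
\[
H(\mu)=\sum_{w\ge0}\len H^0_\fm\big(\mathcal F^w_\mu/\mathcal F^{w+1}_\mu\big).
\]
If all $l_i=1$, this is the function \eqref{H}.

\begin{theorem}\label{schubert}
When all the $m_{ij}$ are large, $H(\mu)$ is a polynomial of degree at most $D=\rho\sum l_i$. Let $e$ be its coefficient of $\prod_{i,j}\mu_{ij}^\rho/\rho!$.
\begin{enumerate}
\item For general $\ell\in\cL$ and $0<|t|\ll\varepsilon\ll1$, the collection $\omega+t\ell$ has exactly $e$ special points in $X\cap B_\varepsilon$. They lie in $U$ and tend to $0$ with $t$.
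\item If the origin is at most an isolated special point, the Schubert obstruction of $\omega$ equals $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cB=\bigoplus_{w\in\mathbb Z}\mathcal F^wt^{-w}$, where $\mathcal F^w=\cR$ for $w\le0$. Then $H(\mu)$ is the length of $H^0_\fm((\cB/t\cB)_\mu)$. By multilinearity, $\cB$ is generated over $\cO[t]$ by the $j\times j$ minors in the first $j$ rows of the matrices
\begin{equation}\label{flagmatrix}
T^{(i)}\begin{pmatrix}t^{-1}A&0\\ t^{-1}\omega^{(i)}&\mathrm{Id}\end{pmatrix}.
\end{equation}
So $\cB$ is standard multigraded by the $m_{ij}$. These minors are the Pl\"ucker coordinates of the flag spanned by the rows. Hence $W=\Projan\cB$ lies in $X\times\C\times\mathbb F$, where each factor of $\mathbb F$ is a manifold of flags $K_1\subset\dots\subset K_l\subset\C^{\rho+r}$ with $\dim K_j=j$.

For $x\in U$ and $t\ne0$, the $j$-th row of \eqref{flagmatrix} ranges over
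\[
V_j=\big\{(\xi,\lambda)\in\C^\rho\oplus\C^{r(j)}:\ (t\xi-\lambda\omega^{(i)}(x))|_{\mathcal E_x}=0\big\}.
\]
These spaces are nested, and $\dim V_j=\rho-\kappa_j+j$. Let $W^\circ$ be the space over $U\times\C^*$ of tuples of flags with $K_j\subset V_j$. It is a tower of projective bundles, so it is smooth, of dimension
\[
d+1+\sum_{i,j}(\rho-\kappa^{(i)}_j)=D+1 .
\]
The algebra $\cB$ lies in a polynomial ring over the reduced ring $\cO[t,t^{-1}]$. So a multihomogeneous expression in its generators is zero exactly when it vanishes on $W^\circ$. Thus $W$ is the reduced closure of $W^\circ$, and we are in the setup of section 2.

Put $z_{ij}=c_1((K_j/K_{j-1})^*)$ on the $i$-th factor of $\mathbb F$. The tautological classes are $h_{ij}=z_{i1}+\dots+z_{ij}$, so $\sum m_{ij}h_{ij}=\sum\mu_{ij}z_{ij}$. Lemma \ref{hilb} shows that $H$ is eventually a polynomial of degree at most $D$, and that
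\[
e=\int_{Z(W)}\prod_{i,j}z_{ij}^\rho .
\]
Let $\Lambda\subset\mathbb F$ consist of the tuples whose $i$-th flag lies in the subspace $\xi+\lambda\ell^{(i)}=0$ for every $i$. For general $\ell$ these are general subspaces of codimension $\rho$, so $\Lambda$ is a general translate of a smooth subvariety of codimension $D$. On each factor it is the transverse zero locus of a section of $(K_l^*)^{\oplus\rho}$. So its class is $\prod z_{ij}^\rho$. By Lemma \ref{move}, $W_t\cap(B_\varepsilon\times\Lambda)$ consists of $e$ reduced points, lying over points of $U$ which tend to $0$.

For $t\ne0$, the space $W_t$ is the image of the bundle of flags over $\widetilde X$ obtained by putting $\Pi$ in place of $\mathcal E_x$. On $\Lambda$ we can eliminate $\xi$. A point of $W_t$ which lies in $\Lambda$ is therefore a point $x$ together with, for each $i$, a flag of relations $K_j\subset\C^{r(j)}$ among the forms of $\omega^{(i)}+t\ell^{(i)}$ on a common plane $\Pi$. Such flags exist exactly when $x$ is special. For $x\in U$ they form a tower of projective bundles, which is connected, and hence is a single point in our situation. This proves (1).

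Over $U$, the space of triples $(x,\alpha,\text{flags of relations for }\alpha)$ is the Kempf--Laksov desingularization of $\D$. It is smooth and maps properly and birationally onto $\D|_U$ \cite{KL}. The inverse image in it of the graph of $\omega+t\ell$ is the reduced scheme just counted. By the projection formula, the graph meets $\D$ with multiplicity one at each special point. Intersection numbers are conserved under small deformations, so (2) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. 33 (1993), 1029--1046.

\bibitem{BGR} J.-P. Brasselet, N. G. Grulha Jr. and M. A. S. Ruas, \emph{The Euler obstruction and the Chern obstruction}, Bull. London Math. Soc. 42 (2010), 1035--1043.

\bibitem{CR} Y. Cid-Ruiz, \emph{Relative mixed multiplicities and mixed Buchsbaum--Rim multiplicities}, arXiv:2311.15105.

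\bibitem{EG1} W. Ebeling and S. M. Gusein-Zade, \emph{Indices of vector fields or 1-forms and characteristic numbers}, Bull. London Math. Soc. 37 (2005), 747--754.

\bibitem{EG} W. Ebeling and S. M. Gusein-Zade, \emph{Chern obstructions for collections of 1-forms on singular varieties}, in: Singularity Theory, World Scientific, 2007, 557--564; arXiv:math/0503422.

\bibitem{EG2} W. Ebeling and S. M. Gusein-Zade, \emph{Indices of vector fields and 1-forms}, arXiv:2107.01967.

\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{G0} T. Gaffney, \emph{Integral closure of modules and Whitney equisingularity}, Invent. Math. 107 (1992), 301--322.

\bibitem{G} T. Gaffney, \emph{The Multiplicity Polar Theorem and isolated singularities}, J. Algebraic Geom. 18 (2009), 547--574.

\bibitem{GG} T. Gaffney and N. G. Grulha Jr., \emph{The Multiplicity Polar Theorem, collections of 1-forms and Chern numbers}, J. Singul. 7 (2013), 39--60. Statements and numbering are quoted from arXiv:1201.0183.

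\bibitem{GGZ} E. Gorsky and S. M. Gusein-Zade, \emph{Homological indices of collections of 1-forms}, arXiv:1704.08641.

\bibitem{GRS} N. G. Grulha Jr., C. Ruiz and H. Santana, \emph{The geometrical information encoded by the Euler obstruction of a map}, arXiv:2009.06388.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem{KKV} D. Katz, V. Kodiyalam and J. K. Verma, \emph{Joint reductions and mixed Buchsbaum--Rim multiplicities of modules and a joint-reduction-number-zero theorem}, arXiv:2508.07437.

\bibitem{KL} G. Kempf and D. Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. 132 (1974), 153--162.

\bibitem{KR} D. Kirby and D. Rees, \emph{Multiplicities in graded rings I: The general theory}, Contemp. Math. 159 (1994), 209--267.

\bibitem{K} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

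\bibitem{KT} S. Kleiman and A. Thorup, \emph{Mixed Buchsbaum--Rim multiplicities}, Amer. J. Math. 118 (1996), 529--569.

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. 114 (1981), 457--491.

\bibitem{LRS} B. K. Lima Pereira, M. A. S. Ruas and H. Santana, \emph{Relative Bruce--Roberts number and Chern obstruction}, arXiv:2311.03548.

\bibitem{MRW} L. Maxim, J. I. Rodriguez and B. Wang, \emph{A Morse theoretic approach to non-isolated singularities and applications to optimization}, arXiv:2002.00406.

\bibitem{UV} B. Ulrich and J. Validashti, \emph{A criterion for integral dependence of modules}, Math. Res. Lett. 15 (2008), 149--162.

\bibitem{Z} M. Zach, \emph{A generalization of Milnor's formula}, arXiv:2002.04009.

\end{thebibliography}

\end{document}
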